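\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\makeatletter\let\c@equation\c@theo\makeatother
\renewcommand\theequation{\thetheo}
\renewcommand\thesubsection{\thesection.\Alph{subsection}}

\def\CM{\mathbb{C}}\def\ZM{\mathbb{Z}}\def\Vb{\mathbf{V}}
\def\AC{\mathcal{A}}\def\BC{\mathcal{B}}\def\NC{\mathcal{N}}\def\OC{\mathcal{O}}
\def\XC{\mathcal{X}}\def\YC{\mathcal{Y}}\def\ZC{\mathcal{Z}}
\def\gG{\mathfrak{g}}\def\slG{\mathfrak{sl}}
\DeclareMathOperator{\gr}{gr}\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[Vertex algebras and dihedral singularities]{On vertex algebras associated with\\
the dihedral symplectic singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

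\begin{abstract}
Bellamy, Bonnaf\'e, Fu, Juteau, Levy and Sommers found an infinite family $\YC(d)$,
$d\ge 4$, of four-dimensional isolated symplectic singularities with trivial local
fundamental group. We show that each of them is the associated variety of a simple
quasi-lisse vertex operator algebra. More generally, we construct such an algebra
containing affine $\slG_2$ at level $-2-d/m$, for all coprime $d\ge3$ and $m\ge1$, and
we find the equations of its associated variety.
\end{abstract}

\maketitle

A finitely strongly generated vertex algebra has an associated variety, which is an
affine Poisson variety. The algebra is called quasi-lisse if this variety has finitely
many symplectic leaves~\cite{AK}. According to Beem and Rastelli~\cite{BR}, the Higgs
branch of every four-dimensional $\NC=2$ superconformal field theory should be obtained
in this way. This leads to the problem of deciding which symplectic singularities are
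associated varieties of simple vertex operator algebras.

The most basic symplectic singularities are the isolated ones with trivial local
fundamental group~\cite{Bea}. For twenty years, the only known ones were minimal
nilpotent orbit closures, for which the problem is studied in~\cite{ArM}. Then came the
fourfolds $\YC(d)$ of~\cite{BBFJLS}, which are the singularities of the Calogero-Moser
spaces of dihedral groups at equal parameters. We solve the problem for this family.
Our results are as follows, where $d\ge3$ and $m\ge1$ are coprime integers.
\begin{itemize}
\item[$\bullet$] The tensor product of affine $\slG_2$ at level $-2-d/m$ with the
$(1,dm)$ Virasoro algebra has a simple extension $\Vb_{d,m}$ of CFT type, which is
strongly generated by $d+5$ fields (Propositions~\ref{prop:gluing}
and~\ref{prop:generators}).

\item[$\bullet$] The algebra $\Vb_{d,m}$ is quasi-lisse. Its associated variety is
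irreducible of dimension $4$, and we give its equations (Theorem~\ref{theo:main}).

\item[$\bullet$] For every $d\ge4$, the associated variety of $\Vb_{d,1}$ is isomorphic
to $\YC(d)$ as a Poisson variety (Corollary~\ref{coro:yd}). So infinitely many isolated
symplectic singularities with trivial local fundamental group occur as associated
varieties in dimension $4$.
\end{itemize}

Two members of the family were already covered by earlier work. The variety $\YC(4)$ is
the minimal nilpotent orbit closure of $\slG_3$, which is the associated variety of
$L_{-3/2}(\slG_3)$. The singularity $\YC(5)$ is a slice in a nilpotent orbit closure of
type $E_8$ (see the introduction of~\cite{BBFJLS}), so it comes from an admissible
$W$-algebra by~\cite{Ara}. As far as we know, the problem was open for all $d\ge6$. For
hypertoric singularities, see~\cite{AFM}.

The closest work is that of Adamovi\'c and Milas~\cite{AM}. They construct an extension
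$\mathcal{C}_d$ of two copies of affine $\slG_2$, at levels $-2-d$ and $-2+1/d$.
Drinfeld-Sokolov reduction of the second copy gives the module underlying $\Vb_{d,1}$.
For $d=3$ and $4$, they identify this module with the $\beta\gamma$-system of rank $2$
and with $L_{-3/2}(\slG_3)$. So, for $m=1$, our contribution is the variety rather than
the algebra.

The construction relies on the gluing theorem of Creutzig, Kanade and
McRae~\cite{CKM}. The equations that we find, and their $\mathrm{SL}_2$-invariance, are
due to Bonnaf\'e~\cite{Bon}. To link the two, we regard a point of the associated
variety as a linear form on the vertex algebra and study its two-point functions. They
are polynomials in $1/z$, and they are also built from solutions of two differential
equations with an irregular singularity at infinity. The equations come from comparing
these two descriptions.

\bigskip

\noindent{\bfseries\itshape Notation.---}
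We set $G=\mathrm{SL}_2(\CM)$ and $\gG=\slG_2(\CM)$, with standard basis $(E,H,F)$. We
denote by $(J_b)$ and $(J^b)$ two bases of $\gG$ which are dual for the trace form, by
$\NC$ the nilpotent cone, and by $S_r$ the simple $\gG$-module of dimension $r+1$.

Our vertex operator algebras are purely even and $\frac12\ZM$-graded. Such an algebra
$\Vb$ is of CFT type if it has no negative weight and its weight $0$ part is
$\CM\mathbf{1}$. Let $C_2(\Vb)$ be the span of the $u_{(n)}v$ with $n\le-2$. The
operations $u_{(-1)}v$ and $u_{(0)}v$ make $\Vb/C_2(\Vb)$ a graded Poisson algebra. The
associated variety of $\Vb$ is its spectrum, with the reduced structure. A closed
subvariety is called Poisson if its ideal is a Poisson ideal. The top of a simple module
is its space of lowest conformal weight.

\bigskip

\begin{center}
\fbox{\parbox{0.85\textwidth}{{\bf Hypothesis.} {\it We fix coprime integers $d\ge3$
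and $m\ge1$, and we set
$$p=dm,\qquad \kappa=-\frac dm,\qquad k=\frac{(d-1)(m-1)}2,\qquad h=\frac{p-m-1}2.$$
Then $k$ is an integer, $2h=d-2+2k$ and $0<h<p$.}}}
\end{center}

\section{The variety $\ZC$}

\subsection{Equations}
Let $q$, $e$, $Q$, $a_0,\dots,a_d$ be the coordinates of $\CM^{d+4}$ and let
$\delta=e^2-4qQ$. We identify $(Q,e,-q)$ with $(E,H,F)$, and we identify the span of the
$a_j$ with $S_d$ by means of
\begin{equation}\label{eq:action}
Ea_j=(j-d)a_{j+1},\qquad Ha_j=(2j-d)a_j,\qquad Fa_j=-ja_{j-1}.
\end{equation}
This defines an action of $G$ on $\CM^{d+4}$. We let $\CM^\times$ act with weight $2$ on
$q$, $e$, $Q$ and with weight $2h$ on the $a_j$.

Define $\Psi_i\in\CM[q,e,Q]$ by $\Psi_0=1$, $\Psi_1=e$ and
$\Psi_{i+1}=e\Psi_i-qQ\Psi_{i-1}$. Let $\ZC\subset\CM^{d+4}$ be the reduced subvariety
defined by
\begin{equation}\label{eq:z}
\begin{cases}
ea_i=qa_{i+1}+Qa_{i-1} & (1\le i\le d-1),\\
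a_{i-1}a_{j+1}-a_ia_j=\delta^k\,q^{d-j-1}Q^{i-1}\Psi_{j-i} & (1\le i\le j\le d-1).
\end{cases}
\end{equation}
This is the variety $\ZC^P$ of~\cite[\S3.C]{Bon} for $P(\delta)=\delta^k$, and it is
shown there to be $G$-stable. It is also $\CM^\times$-stable.

Assume that $k=0$, that is, $m=1$. If $d=3$, then $\ZC\simeq\CM^4$, with coordinates
$a_0,\dots,a_3$. If $d\ge4$, the substitution $b_j=\sqrt{-1}\,a_j$ turns~\eqref{eq:z}
into the equations of $\YC(d)$. By~\cite[\S2.D]{BBFJLS}, this variety is irreducible of
dimension $4$ and $0$ is its only singular point.

\subsection{Orbits}
Let $\OC$ be the open subset $\delta\ne0$ of $\ZC$. Let $\Pi\subset\CM^{d+4}$ be the
plane on which all coordinates vanish except $Q$ and $a_d$.

\begin{lem}\label{lem:orbits}
The following hold.
\begin{itemize}
\item[(a)] A point with $q=Q=0$ and $e\ne0$ lies in $\ZC$ if and only if
$a_1=\dots=a_{d-1}=0$ and $a_0a_d=e^{2h}$.
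\item[(b)] The set $\OC$ is a single $(G\times\CM^\times)$-orbit, of dimension $4$. The
$G$-orbits in $\OC$ have dimension $3$.
\item[(c)] We have $\ZC=\overline{\OC}$. If $k\ge1$, then $G\cdot\Pi\subset\ZC$.
\end{itemize}
\end{lem}

\begin{proof}
If $q=Q=0$, then $\Psi_i=e^i$, and (a) follows. Every point of $\OC$ is conjugate to a
point as in (a) with $e=1$. The diagonal torus acts transitively on the curve
$a_0a_d=1$, with finite stabilizers. This gives (b).

For $k=0$, (c) follows from the irreducibility of $\ZC$. Let $k\ge1$, and consider a
point of $\ZC$ with $\delta=0$. If $(q,e,Q)\ne0$, we may assume that $q=e=0$. Then the
first line of~\eqref{eq:z} gives $a_0=\dots=a_{d-2}=0$, and the second line for
$i=j=d-1$ gives $a_{d-1}=0$. If $(q,e,Q)=0$, then $(a_0,\dots,a_d)$ lies on the cone
over the rational normal curve. In both cases the point is in $G\cdot\Pi$.

As $\Pi$ is stable under a Borel subgroup, $G\cdot\Pi$ is closed and irreducible, of
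dimension at most $3$. It contains $\overline\OC\cap\{\delta=0\}$, which contains $0$
and hence has dimension $3$. So these two sets are equal, which proves~(c).
\end{proof}

\section{The vertex algebra}

\subsection{Two tensor categories}
For $n\ge0$, let $M_n$ be the simple $\widehat\gG$-module of level $\kappa-2$ with top
$S_{nd}$. Let $N_n$ be the simple Virasoro module of central charge $13-6p-6/p$ and Kac
label $(n+1,1)$, and let $w_n$ span its top. Their lowest conformal weights are
\begin{equation}\label{eq:weights}
\mu_n=-\frac{pn^2}4-\frac{mn}2\qquad\text{and}\qquad \nu_n=\frac{pn(n+2)}4-\frac n2,
\end{equation}
so that $\mu_n+\nu_n=nh$. The modules $M_0$ and $N_0$ are simple self-contragredient
vertex operator algebras. We denote their conformal vectors by $\omega'$ and $\omega''$,
and their Virasoro modes by $L'_r$ and $L''_r$. Recall that
\begin{equation}\label{eq:null}
L'_{-1}=\frac1\kappa\sum_b\sum_{r\ge0}(J^b)_{-1-r}(J_b)_r
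\qquad\text{and}\qquad (L''_{-1})^2w_1=p\,L''_{-2}w_1.
\end{equation}

We need the following known fact. {\it The finite direct sums of the $M_n$ form a
semisimple rigid vertex tensor category, in which
\begin{equation}\label{eq:cg}
M_i\boxtimes M_j\simeq M_{|i-j|}\oplus M_{|i-j|+2}\oplus\dots\oplus M_{i+j},
\end{equation}
and the same holds for the $N_n$.} For the $N_n$, this is proved in~\cite{MY} (see
Theorem~1.1 there). For the $M_n$, it follows from the Kazhdan-Lusztig
equivalence~\cite{KL}, whose tensor product is the vertex algebraic one~\cite{Zh,Hu}.
Indeed, this equivalence sends $M_n$ to the simple module of highest weight $nd$ for
Lusztig's quantum group with parameter $\exp(\pi i/\kappa)$. The square of this
parameter has order $d$. So these are the simple modules obtained by pull-back along the
quantum Frobenius morphism~\cite[Ch.~35]{Lu}.

We will also use a standard consequence of the Ward identities: a non-zero intertwining
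operator between three of the $M_n$, or three of the $N_n$, has a non-zero component
between the three tops.

\begin{lem}\label{lem:reverse}
There is a braid-reversing tensor equivalence between these two categories which sends
$M_n$ to $N_n$.
\end{lem}

\begin{proof}
This is the usual Temperley-Lieb argument. Let $(X_n)$ be one of the two families. The
object $X_1$ is self-dual, and the endomorphism algebra of
$X_1\boxtimes X_1\simeq X_0\oplus X_2$ has basis $\mathrm{id}$ and
$u=\mathrm{coev}\circ\mathrm{ev}$. Write the braiding as $A\,\mathrm{id}+A'u$. Its
naturality with respect to $\mathrm{coev}$ gives Kauffman's relations $A'=A^{-1}$ and
$\mathrm{ev}\circ\mathrm{coev}=-A^2-A^{-2}$.

The scalar $A$ is the eigenvalue of the braiding on $X_2$. Apply a non-zero intertwining
operator $X_1\times X_1\to X_2$ to two copies of the highest weight vector. The result
has a non-zero leading term in $z^\Delta$, where $\Delta=\mu_2-2\mu_1=-p/2$ for the
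first family and $\Delta=\nu_2-2\nu_1=p/2$ for the second. Hence $A=\exp(\pi i\Delta)$.

In particular $A^2=\pm1$. So the idempotent completion of the Temperley-Lieb category
with parameter $A$ is semisimple, with fusion rules~\eqref{eq:cg}. By induction, the
braided functor defined by $X_1$ sends its $n$-th simple object to $X_n$, so it is an
equivalence. Finally, replacing $A$ by $A^{-1}$ reverses the braiding.
\end{proof}

\subsection{Gluing}
We recall the gluing theorem of~\cite{CKM}. Consider two semisimple rigid vertex tensor
categories of modules over simple self-contragredient vertex operator algebras. Let
$\tau$ be a braid-reversing equivalence between them, such that the conformal weights of
$X^*\otimes\tau(X)$ lie in $\frac12\ZM$ for each simple object $X$. Then
$\bigoplus_XX^*\otimes\tau(X)$ is a simple conformal vertex algebra extending the tensor
product of the two algebras. Moreover, the product of the summands indexed by $X$ and
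$X'$ has a non-zero component in the summand indexed by $X''$ exactly when $X''$ occurs
in $X\boxtimes X'$. By Lemma~\ref{lem:reverse} and~\eqref{eq:weights}, we obtain:

\begin{prop}\label{prop:gluing}
Let $\Vb^n=M_n\otimes N_n$. Then $\Vb=\Vb_{d,m}=\bigoplus_{n\ge0}\Vb^n$ is a simple
vertex operator algebra of CFT type, with conformal vector $\omega=\omega'+\omega''$ and
central charge
$$16-6p+\frac{6(m^2-1)}p.$$
The component $\Vb^i\times\Vb^j\to\Vb^n$ of its vertex operator is the tensor product of
two non-zero intertwining operators if $M_n$ occurs in $M_i\boxtimes M_j$, and is zero
otherwise.
\end{prop}

\subsection{Generators}
We view $q$, $e$, $Q$ as elements of $\gG\subset\Vb^0$, and $a_0,\dots,a_d$ as a basis
of the top $S_d\otimes w_1$ of $\Vb^1$. They have weights $1$ and $h$ respectively.

\begin{prop}\label{prop:generators}
The algebra $\Vb$ is strongly generated by $q$, $e$, $Q$, $\omega''$, $a_0,\dots,a_d$.
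\end{prop}

\begin{proof}
Let $U$ be the subspace that they strongly generate. It contains $\Vb^0$ and is stable
under $L_{-1}=L'_{-1}+L''_{-1}$. Assume that $U$ contains $\Vb^i$ for all $i<n$. If $v$
is in the top of $\Vb^{n-1}$, then $(a_j)_{(-1)}v$ has weight $nh$ and lies in
$\Vb^n\oplus\Vb^{n-2}$ (where $\Vb^{-1}=0$). By Proposition~\ref{prop:gluing}, the
components of these vectors in $\Vb^n$ span the top $S_{nd}\otimes w_n$. So this top is
contained in $U$.

For $u\in S_{nd}$ and $v\in N_n$, we have by~\eqref{eq:null}
\begin{equation}\label{eq:translation}
u\otimes L''_{-1}v=L_{-1}(u\otimes v)-\frac1\kappa\sum_b(J^b)_{-1}(J_bu\otimes v).
\end{equation}
Hence $U$ contains $S_{nd}\otimes(L''_{-1})^jw_n$ for all $j$. These spaces generate
$\Vb^n$ under the negative modes of the currents and the $L''_{-r}$ with $r\ge2$. So
$\Vb^n\subset U$.
\end{proof}

From now on, $R=\Vb/C_2(\Vb)$ and $\XC$ is the associated variety of $\Vb$. We use the
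same letter for a vector and its image in $R$. The algebra $R$ is generated by the
elements of Proposition~\ref{prop:generators}, and $\omega'=\delta/(4\kappa)$ in $R$.
The brackets with $Q$, $e$, $-q$ give the action of $E$, $H$, $F$, which integrates to
$G$. We let $s\in\CM^\times$ act by $s^{2L_0}$.

\subsection{A module with unbounded weights}
The next result will prevent $\XC$ from being too small. Its proof adapts the argument
showing that cyclic modules over a $C_2$-cofinite algebra are bounded below
(see~\cite{Bu}), using the filtration of~\cite{Li}.

\begin{prop}\label{prop:infinite}
The algebra $R$ is not integral over $\CM[q,e,Q]$.
\end{prop}

\begin{proof}
We first build a module. The numbers $\nu_2=2p-1$ and $\nu_n-\nu_{n-2}=pn-1$ are
integers. By the balancing equation, $M_0\otimes N_2$ therefore has trivial monodromy
with every $\Vb^n$. So the induced object
$$W=\Vb\boxtimes(M_0\otimes N_2)=\bigoplus_{n\ge0}M_n\otimes(N_n\boxtimes N_2)$$
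is an $L_0$-graded weak $\Vb$-module~\cite{CMY}. It is generated by
$w=\mathbf{1}\otimes w_2$, which is killed by the positive modes of the currents. For
$n\ge2$, it contains $M_n\otimes N_{n-2}$, whose lowest weight is $n(h-p)+1$. So the
weights of $W$ are not bounded below.

For homogeneous $u\in\Vb$, let $u_n$ be the mode of $u$ which lowers weights by $n$. Let
$W_{\le r}$ be the span of the vectors $u^1_{n_1}\cdots u^s_{n_s}w$ with
$\sum_i\wt u^i\le r$. Then $u_n$ induces an operator $\bar u_n$ of degree $\wt u$ on
$\gr W$. By the commutator formula, these operators generate a commutative algebra $B$.
The $B$-module $\gr W$ is generated by $w$, so $\bar u_n=0$ for $n\gg0$. The modes of
$u_{(-2)}v$ raise the filtration by at most $\wt u+\wt v$, which is less than the weight
of this vector. Hence $u\mapsto\sum_n\bar u_nz^{-n}$ defines a morphism of algebras
$$R\longrightarrow B(\!(z^{1/2})\!).$$
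It sends $\CM[q,e,Q]$ into $B[\![z^{1/2}]\!]$. The algebra $B$ is generated by the
coefficients of the images of the $d+5$ generators of $R$.

Assume that $R$ is integral over $\CM[q,e,Q]$. Reducing modulo the prime ideals of $B$,
we see that $\bar u_n$ is nilpotent for all $n>0$. So the generators of $B$ which lower
weights are nilpotent, and there are only finitely many of them. The weights of $\gr W$
are then bounded below, a contradiction.
\end{proof}

\section{Two-point functions}

\subsection{Points as linear forms}
A point of $\XC$ is a linear form $\varphi$ on $\Vb$ such that
\begin{equation}\label{eq:point}
\varphi(\mathbf{1})=1,\qquad \varphi(u_{(-1)}v)=\varphi(u)\varphi(v),\qquad
\varphi(u_{(n)}v)=0\quad(n\le-2).
\end{equation}
In particular, $\varphi\circ L_{-1}=0$, and $\varphi(Y(u,z)v)$ is a polynomial in $1/z$
with constant term $\varphi(u)\varphi(v)$. We attach to $\varphi$ the elements
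$$\xi=\frac1\kappa\sum_b\varphi(J^b)J_b\in\gG\qquad\text{and}\qquad
t=\varphi(\omega'')\in\CM.$$
Note that $\xi$ is nilpotent if and only if $\varphi(\delta)=0$.
By~\eqref{eq:translation}, we have
\begin{equation}\label{eq:xi}
\varphi(u\otimes L''_{-1}v)=-\varphi(\xi u\otimes v)\qquad(u\in S_d,\ v\in N_1).
\end{equation}
Applying this twice and using~\eqref{eq:null}, we get
\begin{equation}\label{eq:eigen}
\varphi\bigl((\xi^2-pt)\,u\otimes w_1\bigr)=0\qquad(u\in S_d).
\end{equation}

\subsection{Differential equations}\label{sub:ode}
In this subsection, we assume that $\xi\in\CM H$. Let $\bar\varphi$ be the average of
$\varphi$ over a maximal compact subgroup of the centralizer of $\xi$ in $G$. It is an
average of points of $\XC$ which all have the same $\xi$ and $t$. So, for $J\in\gG$ and
$r\ge2$,
\begin{equation}\label{eq:whittaker}
\bar\varphi\circ J_{-1}=\varphi(J)\bar\varphi,\qquad
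\bar\varphi\circ L''_{-2}=t\bar\varphi,\qquad
\bar\varphi\circ J_{-r}=\bar\varphi\circ L''_{-r-1}=0.
\end{equation}
By~\eqref{eq:null} and the invariance of $\bar\varphi$, we have
$\bar\varphi\circ L'_{-1}=\bar\varphi\circ\xi_0=0$. Hence also
$\bar\varphi\circ L''_{-1}=0$.

Define a linear form $f_n$ on $M_n$ by $f_n(u)=\bar\varphi(u\otimes w_n)$. The above
relations show that $\bar\varphi$ vanishes on $\Vb^n$ if $f_n=0$. Otherwise, its
restriction to $\Vb^n$ is $f_n\otimes g_n$, where $g_n$ sends
$L''_{-r_1}\cdots L''_{-r_s}w_n$ to $t^s$ if all the $r_i\ge 1$ are equal to $2$, and to
$0$ if not.

For $u,u'\in S_d$ and $v\in N_1$, write
$$Y(u\otimes v,z)(u'\otimes w_1)=\sum_{n\in\{0,2\}}\AC_n(u,z)u'\otimes\BC_n(v,z)w_1,$$
where the leading term of $\BC_n(w_1,z)w_1$ is $z^{\nu_n-2\nu_1}w_n$. We set
$$A_n(z)(u\otimes u')=f_n\bigl(\AC_n(u,z)u'\bigr)\qquad\text{and}\qquad
\chi_n(z)=g_n\bigl(\BC_n(w_1,z)w_1\bigr).$$

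\medskip

\noindent{\it The affine factor.}
Let $\Omega=\sum_bJ^b\otimes J_b$. We apply $f_n$ to the identity
$\partial_z\AC_n(u,z)u'=\AC_n(L'_{-1}u,z)u'$. By~\eqref{eq:null},
\eqref{eq:whittaker} and the iterate formula, this gives
\begin{equation}\label{eq:kz}
A_n'=A_n\circ\Bigl(\xi\otimes1+\frac{\Omega}{\kappa z}\Bigr).
\end{equation}
This is a Knizhnik-Zamolodchikov equation with a constant term, as in~\cite{FMTV}. We
have
$$A_0(z)=z^{m(d+2)/2}\bigl(\beta+O(z)\bigr),$$
where $\beta$ is a non-zero invariant bilinear form on $S_d$ which does not depend on
$\varphi$. The eigenvalues of $\Omega/\kappa$ are the numbers $m(d+2)/2-mi(i+1)/d$, for
$0\le i\le d$. None of them exceeds $m(d+2)/2$. So $A_0$ is the only solution
of~\eqref{eq:kz} of this form, and its coefficients are determined recursively.

\medskip

\noindent{\it The Virasoro factor.}
Since $g_n\circ L''_{-1}=0$, we have $g_n(\BC_n(w_1,z)L''_{-1}w_1)=-\chi_n'$. The
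iterate formula then gives
$$g_n\bigl(\BC_n(L''_{-2}w_1,z)w_1\bigr)=t\chi_n-z^{-1}\chi_n'+\nu_1z^{-2}\chi_n.$$
So~\eqref{eq:null} yields the Belavin-Polyakov-Zamolodchikov equation
\begin{equation}\label{eq:bpz}
\chi_n''+\frac pz\,\chi_n'-\frac{p\nu_1}{z^2}\,\chi_n=pt\,\chi_n.
\end{equation}
As $g_n$ vanishes in odd degrees, $\chi_0$ and $\chi_2$ are the unique solutions such
that
$$\chi_0\in z^{1-3p/2}\bigl(1+z^2\CM[\![z^2]\!]\bigr)\qquad\text{and}\qquad
\chi_2\in z^{p/2}\bigl(1+z^2\CM[\![z^2]\!]\bigr).$$
(The two exponents differ by the odd integer $2p-1$. If $f_2=0$, we take this as the
definition of $\chi_2$.) Their Wronskian is $(2p-1)z^{-p}$.

If $t=0$, then $\chi_0$ and $\chi_2$ are powers of $z$. If $pt=\sigma^2\ne0$, they are
non-zero multiples of $z^{(1-p)/2}I_{\mp(p-1/2)}(\sigma z)$, where $I$ denotes the
modified Bessel function. The order being half an odd integer, we then have
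\begin{equation}\label{eq:bessel}
\chi_n=z^{-p/2}\bigl(\exp(\sigma z)P_n^+(1/z)+\exp(-\sigma z)P_n^-(1/z)\bigr),
\end{equation}
where the $P_n^\pm$ are polynomials with non-zero constant term.

\medskip

\noindent{\it Putting the factors together.}
All these series converge for $z>0$, since~\eqref{eq:kz} and~\eqref{eq:bpz} have a
regular singularity at $0$ and no other finite singularity. Set
\begin{align*}
\Phi(z)(u\otimes u')&=\bar\varphi\bigl(Y(u\otimes w_1,z)(u'\otimes w_1)\bigr),\\
\Phi^\flat(z)(u\otimes u')&=\bar\varphi\bigl(Y(u\otimes L''_{-1}w_1,z)(u'\otimes w_1)\bigr).
\end{align*}
Both are polynomials in $1/z$, by~\eqref{eq:point}. On the other hand,
$\Phi=A_0\chi_0+A_2\chi_2$ and $\Phi^\flat=A_0\chi_0'+A_2\chi_2'$. Eliminating $A_2$, we
obtain
\begin{equation}\label{eq:key}
(2p-1)\,A_0=z^p\bigl(\Phi\,\chi_2'-\Phi^\flat\chi_2\bigr).
\end{equation}

\subsection{Behaviour at infinity}

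\begin{prop}\label{prop:points}
There exists $\gamma\in\CM^\times$ such that the following hold.
\begin{itemize}
\item[(a)] At every point of $\XC$ with $q=Q=0$ and $e\ne0$, we have
$a_1=\dots=a_{d-1}=0$ and $a_0a_d=\gamma\,e^{2h}$.
\item[(b)] The function $\omega$ vanishes on $\XC$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\varphi\in\XC$. We distinguish three cases.

\medskip

\noindent{\it First case: $\xi$ is semisimple and non-zero.} Using $G$, we may assume
that $q=Q=0$ at $\varphi$. Using $\CM^\times$, we may also assume that
$\varphi(e)=-2/m$, that is, $\xi=H/d$. The eigenvalues of $\xi$ on $S_d$ then lie in
$[-1,1]$.

We begin with a lower bound for $A_0$. Let $(a_j^*)$ be the basis of $S_d$ such that
$\beta(a_i\otimes a_j^*)$ is the identity matrix, and let
$\alpha_j=A_0(a_j\otimes a_j^*)$. By~\eqref{eq:action}, we have
$Fa_j^*=(j+1)a_{j+1}^*$ and $Ea_j^*=(d-j+1)a_{j-1}^*$. So~\eqref{eq:kz} gives
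$$\alpha_j'=\frac{2j-d}d\,\alpha_j+\frac m{dz}\Bigl(\frac{(2j-d)^2}2\,\alpha_j
+(d-j)(j+1)\,\alpha_{j+1}+j(d-j+1)\,\alpha_{j-1}\Bigr),$$
with $\alpha_j=z^{m(d+2)/2}(1+O(z))$. The coefficients of these series are real, so the
$\alpha_j$ are positive for small $z>0$. The off-diagonal coefficients of the system are
non-negative, so the $\alpha_j$ stay positive for all $z>0$. The equation for $j=d$ now
gives $\alpha_d'\ge(1+p/(2z))\alpha_d$. Therefore
\begin{equation}\label{eq:lower}
z^{-p/2}\exp(-z)\,\alpha_d(z)\quad\text{is positive and non-decreasing for $z>0$.}
\end{equation}
This function does not depend on $\varphi$.

Next we compute $t$. If $t=0$, then~\eqref{eq:key} shows that $A_0$ has polynomial
growth, which contradicts~\eqref{eq:lower}. So $pt=\sigma^2\ne0$. By~\eqref{eq:bessel}
and~\eqref{eq:key},
$$A_0=z^{p/2}\exp(\sigma z)\,U^++z^{p/2}\exp(-\sigma z)\,U^-,$$
where $U^+$ and $U^-$ are polynomials in $1/z$, not both zero. As $\exp(2\sigma z)$ is
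not a rational function, each of the two terms solves~\eqref{eq:kz}. Taking the leading
coefficient at infinity of a non-zero term, we find that $\sigma$ or $-\sigma$ is an
eigenvalue of $\xi$ on $S_d$. We may thus assume that $0<\sigma\le1$, and
then~\eqref{eq:lower} forces $\sigma=1$. So $t=1/p$ and
$$\varphi(\omega)=\frac{\varphi(e)^2}{4\kappa}+t=-\frac1{dm}+\frac1p=0.$$
Moreover,~\eqref{eq:eigen} gives $\varphi(a_j)=0$ for $1\le j\le d-1$.

Finally, we evaluate~\eqref{eq:key} at $a_d\otimes a_d^*$. The product $a_da_d^*\in R$
is invariant under the diagonal torus. So the constant term of
$\Phi(a_d\otimes a_d^*)$ is $\varphi(a_d)\varphi(a_d^*)$. By~\eqref{eq:xi}, that of
$\Phi^\flat(a_d\otimes a_d^*)$ is $-\varphi(a_d)\varphi(a_d^*)$. Hence
$$(2p-1)\lim_{z\to+\infty}z^{-p/2}\exp(-z)\,\alpha_d(z)
=2P_2^+(0)\,\varphi(a_d)\varphi(a_d^*).$$
The left-hand side is non-zero by~\eqref{eq:lower}. Neither it nor $P_2^+(0)$ depends on
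$\varphi$, and $a_d^*$ is a fixed non-zero multiple of $a_0$. So $\varphi(a_0a_d)$ is a
non-zero constant. This proves (a), by homogeneity.

\medskip

\noindent{\it Second case: $\xi=0$.} Then $\bar\varphi$ is $G$-invariant. So $f_2$
vanishes on the top $S_{2d}$ of $M_2$, and $f_2=0$ by~\eqref{eq:whittaker}. Also
$A_0=z^{m(d+2)/2}\beta$. Thus $\Phi=z^{m(d+2)/2}\chi_0\,\beta$. As $\Phi$ is a
polynomial in $1/z$, the function $\chi_0$ cannot have the form~\eqref{eq:bessel}. Hence
$t=0$ and $\varphi(\omega)=0$.

\medskip

\noindent{\it Third case: $\xi$ is nilpotent and non-zero.} Then $\varphi(\omega)=t$.
Assume that $t\ne0$. By~\eqref{eq:eigen}, all the $a_j$ vanish at $\varphi$. So the
closure of the $G$-orbit of $\varphi$ contains a point with $\xi=0$ and the same $t$.
This contradicts the second case, and (b) is proved.
\end{proof}

\section{The associated variety}

We multiply all the $a_j\in\Vb$ by a common scalar so that $\gamma=1$. By
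Proposition~\ref{prop:points}(b), we have $\omega''=-\delta/(4\kappa)$ on $\XC$. So the
functions $q$, $e$, $Q$, $a_0,\dots,a_d$ identify $\XC$ with a closed
$(G\times\CM^\times)$-stable subvariety of $\CM^{d+4}$.

\subsection{Poisson bracket}
The vector $(a_i)_{(0)}a_j$ lies in $\Vb^0\oplus\Vb^2$ and has weight $2h-1$, whereas
the lowest weight of $\Vb^2$ is $2h$. So it lies in $\Vb^0$. Hence, on $\XC$,
\begin{equation}\label{eq:bracket}
\{a_i,a_j\}=\pi_{i,j}(q,e,Q),
\end{equation}
where $\pi_{i,j}$ is a homogeneous polynomial of degree $2h-1$ and of $H$-weight
$2(i+j-d)$.

\begin{lem}\label{lem:nilpotent}
Let $\XC'$ be a Poisson closed subvariety of $\XC$ on which $\delta$ vanishes.
\begin{itemize}
\item[(a)] The algebra $\CM[\XC']$ is integral over $\CM[q,e,Q]$, and $\XC'$ is a finite
union of $G$-orbits.
\item[(b)] We have $\XC'\subset G\cdot\Pi$.
\item[(c)] If $k=0$, then $\XC'\subset\NC\times\{0\}$.
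\end{itemize}
\end{lem}

\begin{proof}
Being Poisson, $\XC'$ is $G$-stable. Its ideal contains the functions
\begin{equation}\label{eq:casimir}
\{\delta,a_j\}=2(2j-d)\,ea_j-4j\,Qa_{j-1}+4(d-j)\,qa_{j+1}.
\end{equation}
For $j=0$, we find that it contains $ea_0-2qa_1$. Taking the bracket of this function
with $a_0$, we get
\begin{equation}\label{eq:square}
d\,a_0^2=2q\,\pi_{0,1}(q,e,Q)\qquad\text{on $\XC'$.}
\end{equation}

(a) By~\eqref{eq:square}, $a_0$ is integral over $\CM[q,e,Q]$. The integral elements
form a $G$-stable subalgebra, which therefore contains all the $a_j$. So $\XC'\to\NC$ is
finite and equivariant, and $\NC$ has only two orbits.

(b) Consider a point of $\XC'$. If $(q,e,Q)=0$, then $a_0$ vanishes on its whole orbit
by~\eqref{eq:square}, so the point is $0$. Otherwise, we may assume that $q=e=0$ and
$Q\ne0$. Then~\eqref{eq:casimir} gives $a_0=\dots=a_{d-1}=0$.

(c) If $k=0$, then $\pi_{0,1}$ has degree $d-3$ and $H$-weight $-2(d-1)$, so it is zero.
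By~\eqref{eq:square}, $a_0$ vanishes on $\XC'$, and hence so do all the $a_j$.
\end{proof}

\subsection{Equations and symplectic leaves}
We can now prove our main theorem. We will use the fact that the irreducible components
of a Poisson variety, its singular locus, and the loci where the rank of the bracket is
at most a given integer are Poisson subvarieties (see for instance~\cite{BG}).

\begin{theo}\label{theo:main}
Let $d\ge3$ and $m\ge1$ be coprime. The associated variety of the simple vertex operator
algebra $\Vb_{d,m}$ is the irreducible fourfold $\ZC$ defined by~\eqref{eq:z}, with
$k=(d-1)(m-1)/2$. Moreover, $\Vb_{d,m}$ is quasi-lisse.
\end{theo}

\begin{proof}
Assume that $\delta$ vanishes on $\XC$. Then Lemma~\ref{lem:nilpotent}(a) applies to
$\XC$ itself, so $R$ is integral over $\CM[q,e,Q]$. This contradicts
Proposition~\ref{prop:infinite}. So the open subset $\delta\ne0$ of $\XC$ is not empty.
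By Proposition~\ref{prop:points}(a) and Lemma~\ref{lem:orbits}(a), it is contained in
$\OC$. As $\OC$ is a single orbit, the two sets are equal. Hence $\ZC=\overline\OC$ is
an irreducible component of $\XC$, and $\delta$ vanishes on every other component.

Let $\XC'$ be another component. If $k\ge1$, then $\XC'\subset G\cdot\Pi\subset\ZC$ by
Lemmas~\ref{lem:nilpotent}(b) and~\ref{lem:orbits}(c), which is absurd.

So $k=0$. As $\XC'$ is $G$-stable and different from $\{0\}$,
Lemma~\ref{lem:nilpotent}(c) gives $\XC'=\NC\times\{0\}$. The ideal of $\XC'$ is Poisson
and contains the $a_j$, so all the polynomials $\pi_{i,j}$ vanish on $\NC$. Now $\ZC$ is
also a Poisson subvariety, and $a_{d-2}a_d-a_{d-1}^2=Q^{d-2}$ on $\ZC$. We take the
bracket of this relation with $a_{d-2}$ and use~\eqref{eq:bracket}. At every point of
$\ZC$ with $\delta=0$, we obtain
$$0=\{Q^{d-2},a_{d-2}\}=-2(d-2)\,Q^{d-3}a_{d-1}.$$
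But the point with $Q=1$, $a_{d-1}=\sqrt{-1}$ and all other coordinates zero
satisfies~\eqref{eq:z}. This contradiction proves that $\XC=\ZC$.

It remains to count the leaves. At a point of $\OC$, the Hamiltonian vector fields of
$q$, $e$, $Q$ span a space of dimension $3$, by Lemma~\ref{lem:orbits}(b). So the
bracket has rank $4$ there. Let $\XC'$ be the set of points where $\XC$ is singular or
the rank is less than $4$. Its complement is a single leaf, because $\XC$ is
irreducible. The set $\XC'$ is a Poisson closed subvariety on which $\delta$ vanishes,
so it is a finite union of $G$-orbits by Lemma~\ref{lem:nilpotent}(a). Each orbit is
contained in a leaf, so there are finitely many leaves.
\end{proof}

\subsection{Back to $\YC(d)$}
By construction~\cite[\S2.C]{BBFJLS}, $\YC(d)$ is birational to the quotient of $\CM^4$
by the dihedral group of order $2d$, and it inherits its Poisson bracket from $\CM^4$.

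\begin{coro}\label{coro:yd}
For every $d\ge4$, the simple vertex operator algebra $\Vb_{d,1}$ is quasi-lisse, of CFT
type and of central charge $16-6d$. Its associated variety is isomorphic to $\YC(d)$, as
a Poisson variety with an action of $\mathrm{SL}_2(\CM)\times\CM^\times$.
\end{coro}

\begin{proof}
By Proposition~\ref{prop:gluing} and Theorem~\ref{theo:main}, we only have to compare
the two Poisson brackets. On the dihedral quotient, $(Q,e,-q)$ is an $\slG_2$-triple
whose Hamiltonian vector fields give the action of $\gG$~\cite[\S1]{Bon}. So the same
holds on $\YC(d)$, as it does on $\XC$. The difference of the two Poisson bivectors
therefore has the differentials of $q$, $e$ and $Q$ in its kernel. These are linearly
independent at every point of the fourfold $\OC$. So the difference has rank at most $1$
there, hence is zero. We conclude because $\OC$ is dense.
\end{proof}

\begin{rema}
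The singularities $(\YC(d),0)$ are pairwise non-isomorphic and have trivial local
fundamental group. For $d\ge5$, they are not minimal nilpotent orbit
closures~\cite{BBFJLS}. This gives the last assertion in the list of results above.
\end{rema}

\begin{rema}
Theorem~\ref{theo:main} describes $R$ modulo its nilradical. It does not decide whether
the variety~\eqref{eq:z} is an associated variety for the other values of $k$. We also
make no claim that $\Vb_{d,m}$ comes from a four-dimensional field theory.
\end{rema}

\begin{thebibliography}{BBFJLS}

\bibitem[AM]{AM} D. Adamovi\'c and A. Milas, {\it Vertex algebras related to regular
representations of $SL_2$}, arXiv:2502.01766.

\bibitem[Ara]{Ara} T. Arakawa, {\it Associated varieties of modules over Kac-Moody
algebras and $C_2$-cofiniteness of $W$-algebras}, Int. Math. Res. Not. (2015).

\bibitem[AFM]{AFM} T. Arakawa, A. E. V. Ferrari and S. M\"oller, {\it Vertex
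superalgebras for hypertoric varieties and 3d abelian gauge theories}, arXiv:2606.24708.

\bibitem[AK]{AK} T. Arakawa and K. Kawasetsu, {\it Quasi-lisse vertex algebras and
modular linear differential equations}, arXiv:1610.05865.

\bibitem[ArM]{ArM} T. Arakawa and A. Moreau, {\it Joseph ideals and lisse minimal
$W$-algebras}, J. Inst. Math. Jussieu {\bf 17} (2018).

\bibitem[Bea]{Bea} A. Beauville, {\it Symplectic singularities}, Invent. Math. {\bf 139}
(2000).

\bibitem[BR]{BR} C. Beem and L. Rastelli, {\it Vertex operator algebras, Higgs branches,
and modular differential equations}, JHEP {\bf 08} (2018), 114.

\bibitem[BBFJLS]{BBFJLS} G. Bellamy, C. Bonnaf\'e, B. Fu, D. Juteau, P. Levy and
E. Sommers, {\it A new family of isolated symplectic singularities with trivial local
fundamental group}, arXiv:2112.15494.

\bibitem[Bon]{Bon} C. Bonnaf\'e, {\it On the Calogero-Moser space associated with
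dihedral groups II. The equal parameter case}, arXiv preprint (2021).

\bibitem[BG]{BG} K. A. Brown and I. Gordon, {\it Poisson orders, symplectic reflection
algebras and representation theory}, J. Reine Angew. Math. {\bf 559} (2003).

\bibitem[Bu]{Bu} G. Buhl, {\it A spanning set for VOA modules}, J. Algebra {\bf 254}
(2002).

\bibitem[CKM]{CKM} T. Creutzig, S. Kanade and R. McRae, {\it Gluing vertex algebras},
Adv. Math. {\bf 396} (2022).

\bibitem[CMY]{CMY} T. Creutzig, R. McRae and J. Yang, {\it Direct limit completions of
vertex tensor categories}, Commun. Contemp. Math. {\bf 24} (2022).

\bibitem[FMTV]{FMTV} G. Felder, Y. Markov, V. Tarasov and A. Varchenko, {\it
Differential equations compatible with KZ equations}, Math. Phys. Anal. Geom. {\bf 3}
(2000).

\bibitem[Hu]{Hu} Y.-Z. Huang, {\it On the applicability of logarithmic tensor category
theory}, arXiv:1702.00133.

\bibitem[KL]{KL} D. Kazhdan and G. Lusztig, {\it Tensor structures arising from affine
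Lie algebras I--IV}, J. Amer. Math. Soc. {\bf 6} (1993) and {\bf 7} (1994).

\bibitem[Li]{Li} H. Li, {\it Vertex algebras and vertex Poisson algebras}, Commun.
Contemp. Math. {\bf 6} (2004).

\bibitem[Lu]{Lu} G. Lusztig, {\it Introduction to quantum groups}, Birkh\"auser, 1993.

\bibitem[MY]{MY} R. McRae and J. Yang, {\it Structure of Virasoro tensor categories at
central charge $13-6p-6p^{-1}$ for integers $p>1$}, arXiv:2011.02170.

\bibitem[Zh]{Zh} L. Zhang, {\it Vertex tensor category structure on a category of
Kazhdan-Lusztig}, New York J. Math. {\bf 14} (2008).

\end{thebibliography}

\end{document}
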